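\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\BB}{\mathcal B}
\newcommand{\GG}{\mathcal G}
\newcommand{\EE}{\mathcal E}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\ddc}{i\partial\bar\partial}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof that $SKT$ threefolds with $\BB=\GG$ are K\"ahler}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Chiose, R\u asdeaconu and \c Suvaina that a compact $SKT$ threefold is K\"ahler if each of its Gauduchon classes contains a balanced metric. One linear elliptic equation produces a closed form in the Aeppli class of the $SKT$ metric. One gluing lemma, applied in each dimension, then makes this form positive.
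\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $X$ is a connected compact complex manifold and $n$ is its dimension. The balanced metrics of $X$ define a cone $\BB\subset H^{n-1,n-1}_{BC}(X,\RR)$, and its Gauduchon metrics define a cone $\GG\subset H^{n-1,n-1}_{A}(X,\RR)$. The natural map
$$
\iota_{n-1}:H^{n-1,n-1}_{BC}(X,\RR)\to H^{n-1,n-1}_{A}(X,\RR)
$$
sends the first cone into the second. Chiose, R\u asdeaconu and \c Suvaina \cite{crs} studied the equality $\iota_{n-1}(\BB)=\GG$, partly with a view to the following problem of Fino and Vezzoni.

\begin{conj}[Problem 3, \cite{fv}]
\label{fv-conj}
If $X$ admits both a balanced metric and an $SKT$ metric, then it admits a K\"ahler metric.
\end{conj}

The last of the three main theorems of \cite{crs} confirms this for threefolds on which the two cones agree. We give a new proof of that theorem, in a form which also locates the K\"ahler metric.

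\begin{main}
\label{main}
Suppose that $\dim X=3$ and $\iota_2(\BB)=\GG$. Then the Aeppli class of every $SKT$ metric on $X$ contains a K\"ahler metric. In particular, if $X$ is $SKT$, then it is K\"ahler.
\end{main}

The proof in \cite{crs} starts from a closed form $\gamma$ in the Aeppli class of the $SKT$ metric $\eta$. The existence of $\gamma$ needs more than the duality argument given there (see Remark \ref{rmk-dual}). The class of $\gamma$ is then shown to be nef, using the theory of K\"ahler surfaces and an induction up and down a tower of blow-ups. The conclusion comes from a theorem of Chiose \cite{chiose2}, which rests in turn on his theorem on $SKT$ manifolds in the Fujiki class $\mathcal C$ \cite{chiose1}.

Conjecture \ref{fv-conj} has recently been proved, so Theorem \ref{main} also follows from stronger results. Chen and Zheng \cite{cz} and Conti and Marigliano \cite{cm} treat all dimensions, through long analyses of degenerate variational problems. Closest to this note is the work of Ren and Tang \cite{rt} on threefolds, which reaches the conclusion of Theorem \ref{main} under a weaker hypothesis. They obtain $\gamma$ from an index computation and a comparison of the numbers $h^{0,1}_A$ and $h^{0,1}_{BC}$. They make it positive by continuity arguments in the directions $\gamma$ and $-\gamma$, which use a Hodge index theorem for divisors and lower bounds for Monge--Amp\`ere volumes. We do not reprove these stronger results.

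\smallskip

Our proof has two parts. In Section \ref{sec-closed} we construct $\gamma$. The auxiliary equation \eqref{aux} and the identity \eqref{vanish} are due to Ren and Tang \cite[Section 5]{rt}, and we derive them in full. The new point is the energy identity \eqref{energy}. It shows that \eqref{aux}, suitably normalized, can be solved on \emph{every} $SKT$ threefold, so that no dimensions have to be counted.

In Section \ref{sec-kahler} we make $\gamma$ positive. We keep the order of \cite{crs}, passing from pseudoeffective to nef to K\"ahler, but a single gluing lemma now serves for curves, for surfaces and for $X$. The method of gluing is that of Demailly and P\u aun \cite[Proposition 3.3]{dp}, and a related lemma appears in \cite[Lemma 4.2]{rt}. The estimate on surfaces follows Buchdahl \cite{buchdahl} and Lamari \cite{lamari}. The estimate on $X$ is Chiose's \cite{chiose2}, in the Cauchy--Schwarz form given to it by Popovici \cite{popovici}.

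We need no tower of blow-ups, no continuity method, and no result on K\"ahler surfaces or on the class $\mathcal C$. Apart from linear elliptic theory and the resolution of curves and surfaces, we quote only the standard results listed in Theorem \ref{tools}.

\section{Preliminaries}

\begin{defn}
Let $Y$ be a connected compact complex manifold of dimension $k\geq1$. We identify a Hermitian metric with its $(1,1)$-form.
\begin{itemize}
\item[i)] A metric $\eta$ is \emph{$SKT$} if $\p\bp\eta=0$, and \emph{K\"ahler} if $d\eta=0$.
\item[ii)] A smooth positive definite $(k-1,k-1)$-form $\Omega$ is a \emph{Gauduchon form} if $\p\bp\Omega=0$, and a \emph{balanced form} if $d\Omega=0$.
\end{itemize}
\end{defn}

For $k\geq2$ the forms in ii) are the $(k-1)$-st powers of the Gauduchon and the balanced metrics \cite{michelsohn}. For $k=1$ they are the positive constants.

\subsection{Cohomology classes and cones}

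Two $\p\bp$-closed forms of the same bidegree are \emph{Aeppli cohomologous} if their difference has the form $\p u+\bp v$. The cone $\GG$ consists of the Aeppli classes of Gauduchon forms, and $\iota_{n-1}(\BB)$ consists of the Aeppli classes of balanced forms. Thus $\iota_{n-1}(\BB)=\GG$ means:
\begin{equation}
\label{hyp}
\text{each Gauduchon form on $X$ is Aeppli cohomologous to a balanced form.}
\end{equation}
We use two consequences of Stokes' theorem without further comment. If $a$ is $d$-closed and of pure type, then $\int a\wedge b$ depends only on the Aeppli class of $b$. If $b$ is $\p\bp$-closed, then $\int \p\bp a\wedge b=0$ for every form $a$.

\begin{thm}
\label{tools}
Let $h$ be a Hermitian metric on $Y$, and let $\theta$ be a smooth real $(1,1)$-form, not necessarily closed.
\begin{itemize}
\item[i)] {\rm(Gauduchon \cite{gauduchon})} There is a smooth real function $s$ such that $e^sh^{k-1}$ is a Gauduchon form.
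\item[ii)] {\rm(Lamari \cite[Lemme 3.3]{lamari})} If $\int_Y\theta\wedge\Omega\geq0$ for all Gauduchon forms $\Omega$, then $\theta+\ddc\varphi\geq0$ for some real distribution $\varphi$.
\item[iii)] {\rm(Demailly \cite{dem92}; see \cite[Theorem 3.2]{dp})} If $\theta+\ddc\varphi\geq h$ for some real distribution $\varphi$, then $\theta+\ddc\varphi'\geq h/2$ for a function $\varphi'$ which is bounded above and is smooth outside a proper analytic subset.
\item[iv)] {\rm(Demailly \cite[Lemma 5]{dem90})} For each proper analytic subset $E\subset Y$ there is a smooth function $\ell$ on $Y\setminus E$ which tends to $-\infty$ at $E$ and satisfies $\ddc\ell\geq-h$.
\item[v)] {\rm(Tosatti--Weinkove \cite{tw})} For each smooth positive volume form $\mu$ there are a smooth real function $u$ and a constant $c>0$ such that $h+\ddc u>0$ and $(h+\ddc u)^k=c\mu$.
\end{itemize}
\end{thm}

\subsection{Positivity along analytic sets}

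\begin{defn}
A smooth real $(1,1)$-form $\theta$ on $Y$ is \emph{big} if there is a Hermitian metric $h$ such that $\int_Y(\theta-h)\wedge\Omega\geq0$ for all Gauduchon forms $\Omega$.

A smooth real $(1,1)$-form $\theta$ on $X$ is \emph{positive along} a compact set $Z\subseteq X$ if there is $u\in C^\infty(X,\RR)$ such that $\theta+\ddc u$ is positive definite on the whole tangent space $T_xX$ for every $x\in Z$.
\end{defn}

By a resolution of an irreducible analytic set we mean one which is an isomorphism over the regular locus. The resolution of $X$ is $X$ itself.

\begin{lemma}
\label{glue}
Let $\theta$ be a smooth real $(1,1)$-form on $X$, and let $Z\subseteq X$ be an analytic subset of dimension $k$. If $k=0$, then $\theta$ is positive along $Z$. The same holds for $k\geq1$, provided that
\begin{itemize}
\item[a)] $\theta$ is positive along every analytic subset of dimension less than $k$;
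\item[b)] the pull-back of $\theta$ to a resolution of each $k$-dimensional component of $Z$ is big.
\end{itemize}
\end{lemma}

\begin{proof}
Cover $X$ by finitely many open sets, on each of which the ideal of $Z$ has finitely many generators $F_{\nu l}$. Take a subordinate partition of unity $(\chi_\nu)$ and put $q=\sum\chi_\nu|F_{\nu l}|^2$. At the points of $Z$ we have
$$
\ddc q=\sum\chi_\nu\, i\,\p F_{\nu l}\wedge\overline{\p F_{\nu l}}\geq0,
$$
and at a regular point $x$ the kernel of this form is $T_xZ$. If $k=0$, then $\theta+A\,\ddc q>0$ on $Z$ for large $A$, and we are done.

Let $k\geq1$. On each resolution in b), parts ii) and iii) of Theorem \ref{tools} give a metric $h$ and a function $\varphi'$, smooth off a proper analytic subset, with $\theta+\ddc\varphi'\geq h/2$. Let $Z'$ be the union of the images of these subsets, the singular locus of $Z$, and the components of $Z$ of lower dimension. Then $\dim Z'<k$. On each resolution add $\ell/4$ to $\varphi'$, where $\ell$ is given by part iv) for the preimage of $Z'$. We obtain a smooth function $\psi$ on the manifold $Z\setminus Z'$ such that
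$$
\theta+\ddc\psi>0\ \text{ on } Z\setminus Z',\qquad \psi\to-\infty\ \text{ at } Z'.
$$

By a), there is $u\in C^\infty(X,\RR)$ with $\theta+\ddc u>0$ on an open neighborhood $U$ of $Z'$. Subtracting a constant from $u$, we arrange that $\psi>u+1$ on the compact set $Z\setminus U$. Let $w$ be a regularized maximum of $\psi$ and $u$ on $Z\setminus Z'$, equal to $\max(\psi,u)$ wherever $|\psi-u|\geq1$. Then $\theta+\ddc w>0$ on $Z\setminus Z'$: inside $U$ both $\psi$ and $u$ have this property, and near $Z\setminus U$ we have $w=\psi$.

The function $w-u$ has compact support in the submanifold $Z\setminus Z'$. Hence it extends to a smooth function $v$ on $X$ which vanishes near $Z'$. The form $\theta'=\theta+\ddc(u+v)$ is positive on $T_xX$ for $x\in Z'$, and on $T_xZ$ for $x\in Z\setminus Z'$. So it is positive on the kernel of $\ddc q$ at every point of $Z$. The unit tangent vectors of $X$ based on $Z$ form a compact set, and therefore $\theta'+A\,\ddc q>0$ at all points of $Z$ for large $A$.
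\end{proof}

\section{Closed forms on $\BB=\GG$ threefolds}
\label{sec-closed}

From now on $\dim X=3$ and $\eta$ is an $SKT$ metric on $X$. At a point, write $\eta=i\sum e_j\wedge\bar e_j$ and declare the monomials in the $e_j,\bar e_j$ orthonormal. Let $\Lambda$ be the trace with respect to $\eta$, let $dV=\eta^3/6$, and let $\|\cdot\|$ be the $L^2$ norm. For complex forms $p,a,\sigma,W$ of types $(1,0)$, $(1,1)$, $(0,2)$, $(1,2)$ we have the usual pointwise identities
\begin{equation}
\label{HR}
\begin{gathered}
ip\wedge\bar p\wedge\eta^2=2|p|^2dV,\qquad a\wedge\eta^2=2(\Lambda a)\,dV,\\
a\wedge\bar a\wedge\eta=(|\Lambda a|^2-|a|^2)\,dV,\qquad
\sigma\wedge\bar\sigma\wedge\eta=|\sigma|^2dV,\\
iW\wedge\overline W=|W|^2dV\quad\text{if }\eta\wedge W=0.
\end{gathered}
\end{equation}

The next proposition makes no assumption on the cones.

\begin{prop}
\label{linear}
There are a smooth $(0,1)$-form $\beta$ and a constant $f\in\mathbb C$ such that
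$$
\p\bp\beta=f\,\bp\eta,\qquad \Lambda\p\beta=1-f.
$$
\end{prop}

\begin{proof}
{\it Step 1.} Consider the operator from $(0,1)$-forms to $(2,3)$-forms given by
$$
P\beta=2\eta\wedge\p\bp\beta+\bp\big((\Lambda\p\beta)\,\eta^2\big).
$$
Replacing $\p$ by $e_1\wedge$ and $\bp$ by $\bar e_1\wedge$ in its second order part gives the isomorphism $\beta\mapsto-i\,\eta^2\wedge\beta$. So $P$ is elliptic. Now integrate the identity
$$
\p\bp(\beta\wedge\bar\beta)=2\operatorname{Re}(\p\bp\beta\wedge\bar\beta)
+\bp\beta\wedge\overline{\bp\beta}-\p\beta\wedge\overline{\p\beta}
$$
against $\eta$. The left side contributes zero, so \eqref{HR} gives
$$
2\operatorname{Re}\int_X\eta\wedge\p\bp\beta\wedge\bar\beta=\|\Lambda\p\beta\|^2-\|d\beta\|^2.
$$
By Stokes' theorem, $\int_X\bp((\Lambda\p\beta)\eta^2)\wedge\bar\beta=-2\|\Lambda\p\beta\|^2$. Hence
\begin{equation}
\label{energy}
\operatorname{Re}\int_XP\beta\wedge\bar\beta=-\|d\beta\|^2-\|\Lambda\p\beta\|^2.
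\end{equation}

Suppose that a smooth $(1,0)$-form $\bar b$ annihilates the image of $P$. Taking $\beta=b$ in \eqref{energy} shows that $db=0$, and so $\int_X\bp(\eta^2)\wedge\bar b=0$. By the Fredholm alternative, the equation $P\beta=\bp(\eta^2)$ has a smooth solution. In terms of the function $f=1-\Lambda\p\beta$, this equation reads
\begin{equation}
\label{aux}
2\eta\wedge\p\bp\beta=\bp(f\eta^2).
\end{equation}

\medskip

{\it Step 2.} Put
$$
S=\p\bp\beta-\bp(f\eta),\qquad W=S+\tfrac12\,\bp f\wedge\eta.
$$
Equation \eqref{aux} says that $\eta\wedge S=-\frac12\bp f\wedge\eta^2$, that is, $\eta\wedge W=0$. By \eqref{HR},
\begin{equation}
\label{pointwise}
|W|^2dV=iW\wedge\overline S=iS\wedge\overline S+\tfrac12|\bp f|^2dV.
\end{equation}
By Stokes' theorem, the terms containing $\beta$ do not contribute to $\int_XS\wedge\overline S$. Since $\p\bp\eta=0$, we also have
$$
2\eta\wedge\p\bp(\bar f\eta)=\p(\bp\bar f\wedge\eta^2)-\bp(\p\bar f\wedge\eta^2).
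$$
Therefore
\begin{align*}
i\int_XS\wedge\overline S&=i\int_X\bp(f\eta)\wedge\p(\bar f\eta)=i\int_Xf\eta\wedge\p\bp(\bar f\eta)\\
&=\frac i2\int_X(\bp f\wedge\p\bar f-\p f\wedge\bp\bar f)\wedge\eta^2=-\|\bp f\|^2-\|\p f\|^2.
\end{align*}
Integrating \eqref{pointwise}, we find
\begin{equation}
\label{vanish}
\|W\|^2+\|\p f\|^2+\tfrac12\|\bp f\|^2=0.
\end{equation}
Thus $f$ is constant, and $0=W=\p\bp\beta-f\,\bp\eta$.
\end{proof}

\begin{lemma}
\label{closed}
If $\iota_2(\BB)=\GG$, then there is a smooth $(0,1)$-form $\alpha$ such that $\gamma=\eta+\p\alpha+\bp\bar\alpha$ is $d$-closed.
\end{lemma}

\begin{proof}
Take $\beta$ and $f$ from Proposition \ref{linear}. Let $G=e^s\eta^2$ be a Gauduchon form, and let $\Omega_b$ be a balanced form in its Aeppli class. If $f=0$, then $\p\beta$ is $d$-closed and $\Lambda\p\beta=1$, so that
$$
0<2\int_Xe^s\,dV=\int_X\p\beta\wedge G=\int_X\p\beta\wedge\Omega_b=0,
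$$
which is absurd. So we may put $\alpha=\beta/f$. Then $\bp\gamma=\bp\eta-\p\bp\alpha=0$. Since $\gamma$ is real, $d\gamma=0$.
\end{proof}

\section{K\"ahler metrics on $\BB=\GG$ threefolds}
\label{sec-kahler}

It remains to add an $\ddc$-exact form to $\gamma$ so as to make it positive.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\gamma$ and $\alpha$ be as in Lemma \ref{closed}, and put $\sigma=\bp\alpha$. Then $\gamma-d(\alpha+\bar\alpha)=\eta-\sigma-\bar\sigma$. Let $Y$ be a resolution of an irreducible analytic subset of $X$ of dimension $k\in\{1,2,3\}$. Omitting pull-backs from the notation, we have
\begin{equation}
\label{numbers}
\int_Y\gamma^{k-1}\wedge\eta=\int_Y\gamma^k
=\int_Y\eta^k+k(k-1)\int_Y\sigma\wedge\bar\sigma\wedge\eta^{k-2}>0,
\end{equation}
where the last integral is absent for $k=1$.

\medskip

{\it Step 1. The form $\gamma$ is positive along every proper analytic subset.}
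By Lemma \ref{glue} and induction on the dimension, it suffices to show that $\gamma$ is big on $Y$ when $k\leq2$. For $k=1$ this is \eqref{numbers}.

Let $k=2$, and fix a Gauduchon metric $h$ on $Y$. By \eqref{numbers}, for small $\delta>0$ the $\p\bp$-closed form $a=\gamma-\delta h$ satisfies $\int_Ya^2>0$ and $\int_Ya\wedge\eta>0$. Since also $\int_Y\eta^2>0$, every form $b$ on the segment from $\eta$ to $a$ has $\int_Yb^2>0$.

Suppose that $\int_Yb\wedge\Omega=0$ for such a $b$ and some Gauduchon form $\Omega$. The elliptic operator $u\mapsto\ddc u\wedge\Omega$ has index zero, and its kernel consists of the constants. Its image is therefore the space of top degree forms with integral zero, and we can solve $(b+\ddc u)\wedge\Omega=0$. A trace-free real $(1,1)$-form on a surface has nonpositive square, so $\int_Yb^2=\int_Y(b+\ddc u)^2\leq0$, a contradiction.

Thus $\int_Yb\wedge\Omega$ never vanishes on the segment. It is positive at $b=\eta$, hence also at $b=a$. This holds for every $\Omega$, so $\gamma$ is big on $Y$.

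\medskip

{\it Step 2. For each $\eps>0$, the form $\gamma+\eps\eta$ is positive along $X$.}
Let $\Omega$ be a Gauduchon form on $X$, and let $\Omega_b$ be a balanced form in its class, as in \eqref{hyp}. Then
$$
\int_X\gamma\wedge\Omega=\int_X\gamma\wedge\Omega_b=\int_X\eta\wedge\Omega_b>0.
$$
Hence $\gamma+\eps\eta$ is big. By Step 1 it is positive along every proper analytic subset, so Lemma \ref{glue} applies with $Z=X$.

\medskip

{\it Step 3. The form $\gamma$ is big on $X$.}
Let $\Omega$ be a Gauduchon form with $\int_X\eta\wedge\Omega=1$, and let $0<\eps\leq1$. By Step 2 and Theorem \ref{tools} v), there are $\gamma'=\gamma+\ddc u$ and $c>0$ such that
$$
\omega=\gamma'+\eps\eta>0,\qquad \omega^3=c\,\eta\wedge\Omega.
$$
The integral $\int_X\omega\wedge\eta^2$ is positive and bounded independently of $\eps$. Indeed, it is at most a fixed multiple of $\int_X\omega\wedge G=\int_X(\gamma+\eps\eta)\wedge G$, where $G=e^s\eta^2$ is a Gauduchon form. By \eqref{numbers} and Stokes' theorem,
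$$
\int_X\gamma'^2\wedge\eta=\int_X\gamma'^3=V,\qquad\text{where } V=\int_X\gamma^3>0.
$$
Substituting $\gamma'=\omega-\eps\eta$ in the first integral and then in the second gives
$$
\int_X\omega^2\wedge\eta=V+O(\eps),\qquad c=\int_X\omega^3=V+O(\eps).
$$

Let $t=3\,\omega^2\wedge\eta/\omega^3$ be the trace of $\eta$ with respect to $\omega$. Then $\eta\leq t\omega$, and the Cauchy--Schwarz inequality gives
\begin{align*}
1&\leq\int_Xt\,\eta\wedge\Omega\cdot\int_Xt^{-1}\eta\wedge\Omega
\leq\frac3c\int_X\omega^2\wedge\eta\cdot\int_X\omega\wedge\Omega\\
&=(3+O(\eps))\Big(\int_X\gamma\wedge\Omega+\eps\Big).
\end{align*}
Letting $\eps\to0$, we obtain $\int_X(\gamma-\eta/3)\wedge\Omega\geq0$. So $\gamma$ is big.

\medskip

By Steps 1 and 3, Lemma \ref{glue} applies to $\theta=\gamma$ and $Z=X$. It gives a smooth function $u$ with $\gamma+\ddc u>0$ on $X$. This is a K\"ahler metric in the Aeppli class of $\eta$.
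\end{proof}

\begin{rmk}
\label{rmk-dual}
Let $\EE^1_{BC}$ and $\EE^1_A$ be the cones of Bott--Chern and Aeppli classes of positive $(1,1)$-currents, and let $\iota_1:H^{1,1}_{BC}(X,\RR)\to H^{1,1}_A(X,\RR)$ be the natural map. In Lemma 3.1 of the arXiv version of \cite{crs}, the existence of $\gamma$ is deduced from the equality $\iota_1(\EE^1_{BC})=\EE^1_A$, which is obtained by dualizing the hypothesis. Duality by itself gives $\iota_1^{-1}(\EE^1_A)=\EE^1_{BC}$, and this does not place the class of $\eta$ in the image of $\iota_1$. For instance, if $H^{1,1}_{BC}(X,\RR)=0$, the hypothesis says only that $X$ is balanced. Section \ref{sec-closed} supplies this step. If $\iota_2$ is assumed to be bijective, that section can be omitted.
\end{rmk}

\begin{rmk}
The tower of blow-ups in \cite{crs} is there because a smooth function on the resolution of a singular surface need not descend to a smooth function on the surface. Lemma \ref{glue} avoids this problem by asking for bigness in place of nefness. The potential can then be given poles over the singular locus, and near those poles it is replaced by the potential already constructed in lower dimension.
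\end{rmk}

\end{document}
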